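\documentclass[11pt,a4paper]{article}
\usepackage{times,anysize,amssymb,amsmath,amsthm}
\title{Two connectivity thresholds for $H$-linked graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}[theorem]

\begin{document}
\maketitle

\begin{abstract}
Let $\delta(k,H,N)$ be the least minimum degree which forces a $k$-connected graph on $N$ vertices
to be $H$-linked. Pfender introduced this function and estimated it for multigraphs $H$ with at most
three edges. We study it for multigraphs with any number $m$ of edges, and find two thresholds which
can be a factor of two apart.

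If the average degree of $H$ is much larger than $\log|H|$, then $\delta(k,H,N)$ ceases to be linear
in $N$ at $k=(1+o(1))m$. If $H$ is bipartite but not complete bipartite, then $\delta(k,H,N)$ becomes
bounded at exactly $k=2m$. For $H$ with both properties we also find the growth between the
thresholds: it is polynomial, and the reciprocal of the exponent is $k-m+o(m)$.
\end{abstract}

\section{Introduction and notation}
We follow the notation of~\cite{Di}. Throughout, $H$ is a loopless multigraph without isolated
vertices, with $n=|H|$ vertices and $m=\|H\|\ge1$ edges. A graph $G$ with $|G|\ge n$ is
{\em $H$-linked} if, however the vertices of $H$ are placed on distinct vertices of $G$, there is a
subdivision of $H$ in $G$ with these branch vertices. We identify the vertices of $H$ with their
images and call them {\em terminals}. For a matching $H$ we obtain the $m$-linked graphs, and for a
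cycle the $m$-ordered graphs. Matchings are the most demanding case.

\begin{fact}[\cite{LWY}]\label{fact}
Every $m$-linked graph is $H$-linked. Every $H$-linked graph is $H'$-linked for all submultigraphs
$H'$ of $H$.
\end{fact}

Bollob\'as and Thomason~\cite{BT} proved that connectivity linear in $m$ makes a graph $m$-linked. We
will use the following stronger result of Thomas and Wollan.

\begin{theorem}[\cite{TW}]\label{TW}
A $2m$-connected graph $G$ with $\|G\|\ge 5m|G|$ is $m$-linked.
\end{theorem}

With no connectivity assumption, the minimum degree needed for a large graph $G$ to be $H$-linked is
$\frac{|G|}{2}$ plus a constant depending on $H$, which was found in~\cite{FGTW,GKY}. With no degree
assumption, the exact connectivity needed has been found for some small $H$, see~\cite{LRY,MWY,SY}.
Pfender proposed to study both conditions together.

\begin{definition}[\cite{P}]
For $N$ large, $\delta(k,H,N)$ is the least integer $\delta\ge k$ such that all $k$-connected graphs
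with $N$ vertices and minimum degree at least $\delta$ are $H$-linked.
\end{definition}

\begin{corollary}\label{bounded}
If $k\ge 2m$, then $\delta(k,H,N)\le\max\{k,10m\}$.
\end{corollary}

For matchings, $\delta(k,H,N)$ drops from linear to bounded in one step, at $k=2m$. Pfender asked for
the corresponding picture for other $H$. He treated all $H$ with at most three edges, and some
further $H$ with small components. Using Yu's work on three disjoint paths~\cite{Y}, he found
intermediate growth rates. For instance, $\delta(k,P^4,N)$ has order $N$, $N^{1/2}$, $N^{1/3}$ and $1$
for $k=3,4,5$ and $6$. So in general there are two thresholds to locate.

\begin{definition}
Let $k_1(H)$ be the least $k$ with $\delta(k,H,N)=o(N)$, and let $k_2(H)$ be the least $k$ with
$\delta(k,H,N)=O(1)$, as $N\to\infty$.
\end{definition}

Our bounds involve two parameters. Let $b(H)$ be the largest number of edges in a submultigraph of
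$H$ which has no isolated vertices and has a bipartition $(L,R)$ with two non-adjacent vertices
$x\in L$ and $y\in R$. If there is no such submultigraph, let $b(H)=0$. Further, let $\tau$ be the
size of a smallest vertex cover of $H$, and put
$$
\rho=\ln(2m^3),\qquad \eta(H)=n+2+\sqrt{2m\tau\rho}+2\tau\rho .
$$
This is an error term: $\eta(H)=o(m)$ whenever $m/(n\log n)\to\infty$.

\begin{theorem}\label{general}
For every $H$,
$$
\begin{array}{rcccl}
m&\le&k_1(H)&\le&m+\eta(H)+2,\\
2b(H)&\le&k_2(H)&\le&2m.
\end{array}
$$
\end{theorem}

For example, $k_1(K^t)=(\frac12+o(1))t^2$, which is half of what Corollary~\ref{bounded} gives. For
bipartite $H$ we can describe the whole range of $k$.

\begin{theorem}\label{bipartite}
Let $H$ be bipartite, and suppose that its underlying simple graph is not complete bipartite. Then
$k_2(H)=2m$. Moreover, there are $c,C>0$ depending on $H$ such that for all large $N$,
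$$
\begin{array}{rcccll}
\frac Nn-2&\le&\delta(k,H,N)&\le&N,&\mbox{ if }k<m,\\[2pt]
cN^{1/(k-m+2)}&\le&\delta(k,H,N),&&&\mbox{ if }m\le k<2m,\\[2pt]
&&\delta(k,H,N)&\le&CN^{1/(k-m-\eta(H))},&\mbox{ if }m+\eta(H)<k<2m,\\[2pt]
k&\le&\delta(k,H,N)&\le&\max\{k,10m\},&\mbox{ if }k\ge2m.
\end{array}
$$
\end{theorem}

Thus for dense bipartite $H$, the rates $N^{1/2}$ and $N^{1/3}$ seen in~\cite{P} are the beginning of
a long sequence. Between $m$ and $2m$, a unit of connectivity adds on average about one to the
reciprocal of the exponent.

The lower bounds are proved in Section~\ref{slow}, and the upper bounds in Sections~\ref{shyp}
and~\ref{sup}. The linear range is easy, and we deal with it now.

\begin{theorem}\label{linear}
If $k<m$, then $\delta(k,H,N)\ge\frac Nn-2$.
\end{theorem}
\begin{proof}
Let $G$ be the union of $n$ complete graphs of nearly equal order, which share a set $Y$ of $m-1$
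vertices and are otherwise disjoint. Then $G$ is $(m-1)$-connected and $\delta(G)\ge\frac Nn-2$. Place
one terminal in each component of $G-Y$. Each of the $m$ paths of a subdivision of $H$ would need its
own vertex of $Y$.
\end{proof}

\section{$k<2b(H)$}\label{slow}

The examples of Yu~\cite{Y} and Pfender~\cite{P} consist of a plane graph with a ladder attached
along its boundary, and our construction has the same shape. The new feature is that the two ends of
the ladder are attached to all levels of the plane graph. The levels and the ladder then form a ring,
which doubles the contribution of the ladder to the connectivity. A subdivision of $H$ cannot use
this gain, since one of its own paths has to cut through all the levels.

\begin{theorem}\label{lower}
Let $b=b(H)$ and $b\le k\le 2b-1$. There is $c>0$ such that for all large $N$,
$$\delta(k,H,N)\ge cN^{1/(k-b+2)}.$$
\end{theorem}
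\begin{proof}
By Fact~\ref{fact} we may assume that $H$ has $b$ edges and a bipartition $(L,R)$, with non-adjacent
vertices $x\in L$ and $y\in R$. Let $r=k-b$, and let $D\ge k$ be an integer.

We first define a plane graph $J$ with ordered levels $V_0,\ldots,V_{r+1}$. The level $V_0$ is an
independent set consisting of the terminals, in the order $L\setminus\{x\},x,y,R\setminus\{y\}$. For
$i\le r$, each vertex of $V_i$ is joined to $D$ children of its own. These children form $V_{i+1}$
and are ordered according to their parents. In each level other than $V_0$, consecutive vertices are
joined by an edge.

Write $V_{r+1}=\{v_1,\ldots,v_M\}$ in order. Let $C_1$ consist of the first vertices of
$V_1,\ldots,V_{r+1}$, let $C_M$ consist of their last vertices, and let $C_i=\{v_i\}$ for $1<i<M$. We
can draw $J$ in a disc so that the following vertices lie on the boundary, in this cyclic order:
\begin{equation}\label{order}
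x,\quad y,\quad R\setminus\{y\},\quad C_M,\quad C_{M-1},\quad\ldots,\quad C_1,\quad L\setminus\{x\}.
\end{equation}

Now add disjoint sets of new vertices: a set $Y$ of size $b-1-r$, sets $T_1,\ldots,T_{M-1}$ of size
$r$, and sets $Z_1,\ldots,Z_M$ of size $D+1$. Put $T_0=T_M=\emptyset$ and
$$B_i=C_i\cup T_{i-1}\cup T_i,\quad\mbox{ so that }|B_i|=2r+1\mbox{ for }1\le i\le M .$$
Let $K_i$ be the complete graph on $B_i\cup Y\cup Z_i$, and let $G=J\cup K_1\cup\dots\cup K_M$. Then
$\delta(G)\ge D$ and $|G|=O(D^{r+2})$. Every larger order can be reached by enlarging $Z_1$. So the
theorem follows from the next two claims.

\begin{claim}
$G$ is $k$-connected.
\end{claim}
For $1\le i<M$ there are $k$ disjoint paths between $K_i$ and $K_{i+1}$. The $b-1$ vertices of
$Y\cup T_i$ are trivial paths, and the edge $v_iv_{i+1}$ is one more. For each $h\in\{1,\ldots,r\}$, a
further path runs through the $h$th vertices of $T_{i-1},\ldots,T_1$, then along the whole level
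$V_h$, and then through the $h$th vertices of $T_{M-1},\ldots,T_{i+1}$.

Hence, after deleting fewer than $k$ vertices, the remainders of all the $K_i$ lie in one component.
Each other remaining vertex lies in that component too, since it has $D\ge k$ otherwise disjoint
paths down to $V_{r+1}$.

\begin{claim}
$G$ contains no subdivision of $H$ on the given terminals.
\end{claim}
Suppose that it does. A path of the subdivision at $x$ ends in $R\setminus\{y\}$, and a path at $y$
ends in $L\setminus\{x\}$. Two such paths are disjoint, so by~(\ref{order}) they cannot both be
contained in $J$. By symmetry we may assume that no path at $x$ is contained in $J$.

Follow each path from $x$ until it is about to use an edge outside $J$, and call the vertex reached
its {\em exit}. The exits are distinct vertices of $C_1\cup\dots\cup C_M$. Let $P_0$ be the path whose
exit $w$ comes first in~(\ref{order}), say $w\in C_i$, and let $S=xP_0w$.

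The vertices $x$ and $w$ divide the boundary of the disc into two open arcs. The {\em right} arc
contains $R$ and all $C_h$ with $h>i$. The {\em left} arc contains $L\setminus\{x\}$, all $C_h$ with
$h<i$, and all other exits. By planarity, no path in $J-V(S)$ joins the two arcs. Let
$$G_i=J\cup\bigcup_{h\ne i}(K_h-Y).$$
The graphs $K_h-Y$ with $h<i$ meet $J$ only in the left arc, those with $h>i$ meet $J$ only in the
right arc, and the former are disjoint from the latter. So no path in $G_i-V(S)$ joins the two arcs
either.

It follows that no path of the subdivision is contained in $G_i$. For $P_0$ this holds because its
edge after $w$ is not in $G_i$. Every other path has a subpath avoiding $S$ which leads from the left
arc to $R$, starting at its exit or at its end in $L\setminus\{x\}$.

Let $P$ be a path of the subdivision which avoids $Y$, and take a maximal subpath of $P$ consisting
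of edges not in $G_i$. These edges lie in $K_i$, so the two ends of the subpath lie in
$V(K_i)\cap V(G_i)=B_i$. As $|B_i|=2r+1$, at most $r$ paths avoid $Y$. At most $b-1-r$ paths meet
$Y$, so there are fewer than $b$ paths in total, a contradiction.
\end{proof}

\section{Routing in hypergraphs}\label{shyp}

A hypergraph, possibly with repeated edges, is {\em $\lambda$-edge-connected} if for every partition
of its vertices into two non-empty sets, at least $\lambda$ edges meet both sets. Hypergraphs enter
through the following reduction lemma of Hind and Oellermann, see also~\cite{CK}.

\begin{lemma}[\cite{HO}]\label{reduce}
Let $T$ be an independent set in a graph $F$, such that no set of fewer than $\lambda$ vertices
outside $T$ separates two vertices of $T$. If $e$ is an edge with no end in $T$, then $F-e$ or $F/e$
has the same property.
\end{lemma}

Applying the lemma until no such edge is left, we obtain the following.

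\begin{corollary}\label{pins}
In this situation, $F-T$ contains disjoint connected vertex sets whose neighborhoods in $T$ are the
edges of a $\lambda$-edge-connected hypergraph on $T$.
\end{corollary}

Cheriyan and Salavatipour~\cite{CS} packed Steiner trees by coloring these sets at random. We do the
same, but cannot afford to lose a constant factor, so we need a sampling bound like that of
Karger~\cite{K} for graphs. Part~(i) below is known, see~\cite{LP} for graphs and~\cite{CLP} for
hypergraphs. We include the short proof.

\begin{lemma}\label{sample}
Let $\cH$ be a $\lambda$-edge-connected hypergraph on $s\ge2$ vertices. Let $\cH_p$ be obtained by
keeping each edge independently with probability $p$.
\begin{enumerate}
\item[(i)] $\cH_p$ is disconnected with probability at most $\binom s2(1-p)^\lambda$.
\item[(ii)] If $d\ge1$ is an integer and $w=p\lambda>d$, then $\cH_p$ fails to be $d$-edge-connected
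with probability at most $\binom s2\exp\left(-\frac{(w-d)^2}{2w}\right)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let the edges arrive at independent exponential times of rate $1$. Let $c$ be the current number
of components and $\varphi=c(c-1)$. The arrival of an edge meeting $i\ge2$ components changes
$\varphi$ to $(c-i+1)(c-i)\le(c-1)(c-i)$, so it lowers $\varphi$ by at least $i(c-1)$. If $c\ge2$,
then each component is met by at least $\lambda$ such edges, none of which has arrived. Hence the
numbers $i$ sum to at least $\lambda c$, and $\varphi$ decreases at expected rate at least
$\lambda\varphi$. At time $t$ we therefore have $\mathbb E\varphi\le s(s-1)e^{-\lambda t}$. Choose $t$
with $e^{-t}=1-p$, and note that $\varphi\ge2$ while the hypergraph is disconnected.

(ii) Let $u=d/w$. Delete each edge of $\cH_p$ independently with probability $u$, which gives
$\cH_{p(1-u)}$. If $\cH_p$ is not $d$-edge-connected, then the result is disconnected with probability
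at least $u^d$. By~(i), the probability in question is at most
$$\tbinom s2u^{-d}e^{-w(1-u)}=\tbinom s2e^{-w(1-u+u\ln u)}\le\tbinom s2e^{-w(1-u)^2/2}.\qedhere$$
\end{proof}

A {\em half-edge} of $H$ is a pair $(v,e)$, where $v$ is an end of the edge $e$. We say that it is a
half-edge {\em at} $v$.

\begin{lemma}\label{stars}
Let $\cH$ be a $\lambda$-edge-connected hypergraph whose vertices are the $2m$ half-edges of $H$,
where $\lambda\ge m+\sqrt{2m\tau\rho}+2\tau\rho$. Then $\cH$ contains $m$ edge-disjoint paths with
$2m$ distinct ends, one for each edge of $H$, such that the path for an edge $uv$ joins a half-edge at
$u$ to a half-edge at $v$.
\end{lemma}
\begin{proof}
Using a smallest vertex cover, partition $E(H)$ into at most $\tau$ stars, where parallel edges are
allowed. Let the $i$th star have $d_i\ge1$ edges, and put $w_i=d_i+\sqrt{2d_i\rho}+2\rho$. Then
$(w_i-d_i)^2\ge2\rho w_i$, and $\sum w_i\le\lambda$ by the Cauchy--Schwarz inequality.

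Independently give each edge of $\cH$ at most one color, using color $i$ with probability
$w_i/\lambda$. By Lemma~\ref{sample}, the probability that for some $i$ the $i$th color class is not
$d_i$-edge-connected is at most $\tau\binom{2m}2e^{-\rho}<1$. Fix a coloring for which this does not
happen.

The edges of the $i$th star have $d_i$ half-edges at its center and $d_i$ half-edges at its leaves.
By Menger's theorem, the $i$th color class contains $d_i$ edge-disjoint paths which match the first
set with the second. Assign each path to the edge of $H$ to which its leaf end belongs.
\end{proof}

\section{$k>m+\eta(H)$}\label{sup}

We need two more standard results, the second of which is the product version of Ramsey's theorem.

\begin{theorem}[\cite{M}]\label{mader}
A graph of average degree at least $4L$ has an $L$-connected subgraph.
\end{theorem}

\begin{theorem}[see \cite{GRS}]\label{ramsey}
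For all $d$, $c$ and $M_1$ there is $M$ with the following property. If the $d$-tuples of $3$-element
subsets of $\{1,\ldots,M\}$ are colored with $c$ colors, then there are sets $J_1,\ldots,J_d$ of size
$M_1$ such that all tuples $(I_1,\ldots,I_d)$ with $I_i\subseteq J_i$ for all $i$ have the same color.
\end{theorem}

\begin{theorem}\label{upper}
Let $j\ge1$ and $k\ge m+n+j+1+\sqrt{2m\tau\rho}+2\tau\rho$ be integers. Then
$$\delta(k,H,N)=O(N^{1/j}).$$
\end{theorem}

The plan is to join each half-edge by a path with $j$ vertices to a highly connected subgraph, and
then to apply Lemma~\ref{stars} between these subgraphs. The $2m$ short paths use $2mj$ vertices. The
main point is that they can be chosen so that their deletion costs only $j+1$ in the connectivity
between those subgraphs.

\begin{proof}
Put
$$s=2m,\qquad\kappa=k-n,\qquad\lambda=\kappa-j-1,\qquad M_0=16s\kappa j^3+2 .$$
Let $M$ be given by Theorem~\ref{ramsey} for $d=sj$, $c=2^{s3^j}$ and $M_1=M_0^j+2$, and let
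$L=10k+sjM^j$. Let $G$ be a $k$-connected graph on $N$ vertices with
$\delta=\delta(G)>8LN^{1/j}$, and let $X$ be the set of terminals. Note that $G-X$ is
$\kappa$-connected.

Choose a maximal family of disjoint $L$-connected subgraphs of $G-X$, and call them {\em hubs}. By
Theorem~\ref{TW}, every hub is $m$-linked. Number the half-edges of $H$ by $1,\ldots,s$.

\begin{claim}\label{trees}
There are trees $T_1,\ldots,T_s$ in $G$ such that $T_t$ is a complete $M$-ary tree of depth $j$, its
root is the terminal of half-edge $t$, and all its leaves lie in hubs. The non-root vertices of these
trees are distinct and lie outside $X$.
\end{claim}
Let $W_0$ be the set of vertices in hubs. For $i\ge1$, let $W_i$ be the set of vertices outside $X$
with at least $L$ neighbors in $W_{i-1}$. Then $W_0\subseteq W_1\subseteq\cdots$. If every terminal
has at least $L$ neighbors in $W_{j-1}$, we can embed the trees greedily, with level $i$ in $W_{j-i}$.

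Suppose that some terminal has fewer, and let $U_i=V(G)\setminus(X\cup W_i)$. Then
$|U_{j-1}|\ge\delta-n-L\ge\delta/2$. For $i\ge1$, each vertex of $U_i$ has at least $\delta/2$
neighbors in $U_{i-1}\supseteq U_i$. By Theorem~\ref{mader} and the maximality of the family of hubs,
$$\tfrac{\delta}{4}|U_i|\le\|G[U_{i-1}]\|\le2L|U_{i-1}| .$$
Hence $N\ge|U_0|\ge(\delta/8L)^j>N$, a contradiction. This proves the claim.

\medskip
We index the leaves of each tree by $\{1,\ldots,M\}^j$ in the natural way. A {\em selection}
$D=(u_1,\ldots,u_s)$ consists of one leaf $u_t$ of each $T_t$. Let $Q_t(u_t)$ be the path in $T_t$
from the root to $u_t$, with the root removed, and let $Q(D)$ be the set of the $sj$ vertices on these
paths. Each hub remains connected after deleting $Q(D)$ and fewer than $k$ further vertices.

\begin{claim}\label{select}
There is a selection $D$ such that, for every set $Z$ of fewer than $\lambda$ vertices, the remainders
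of the hubs containing $u_1,\ldots,u_s$ all lie in one component of $G-X-Q(D)-Z$.
\end{claim}
Suppose not. For each $D$, fix a partition $(A_D,Z_D,B_D)$ of $V(G)\setminus(X\cup Q(D))$ with
$|Z_D|<\lambda$ and no edges between $A_D$ and $B_D$, such that each of $A_D$ and $B_D$ contains the
remainder of a hub with a selected leaf. Every leaf, selected or not, now has a {\em side} with
respect to $D$: it is $A$ or $B$ according as the remainder of its hub lies in $A_D$ or in $B_D$.

We first make the sides homogeneous. Suppose we are given a $3$-element set of values for each of the
$sj$ coordinates of a selection. Let $D$ be the selection formed by the middle values. As a color,
record for each tree the sides, with respect to $D$, of the $3^j$ leaves whose coordinates lie in the
given sets. By Theorem~\ref{ramsey}, we can restrict each coordinate to $M_1$ values so that the color
is constant. Then discard the least and the greatest value of each coordinate. Now the side of a leaf
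$v$ of $T_t$ depends only on $t$ and on the signs of the $j$ coordinates of $v-u_t$.

Each coordinate still has $M_0^j$ values. So we can pass to a complete $M_0$-ary subtree of each $T_t$
in which, for each $i$, the $i$th coordinates of the vertices on level $i$ strictly increase in
lexicographic order. For two distinct leaves of this subtree, the vector of signs has the form
$(0,\ldots,0,+,\ldots,+)$ or $(0,\ldots,0,-,\ldots,-)$. From now on we use only these subtrees, and
index their leaves by $\{1,\ldots,M_0\}^j$. We have obtained sides $\sigma_t^*$, $\sigma_t^-(i)$ and
$\sigma_t^+(i)$ such that the following holds for every selection $D$.
\begin{equation}\label{pattern}
\parbox{0.85\textwidth}{The leaf $u_t$ has side $\sigma_t^*$. If another leaf $v$ of $T_t$ first
differs from $u_t$ in coordinate $i$, then $v$ has side $\sigma_t^-(i)$ if its $i$th coordinate is
smaller than that of $u_t$, and side $\sigma_t^+(i)$ if it is larger.}
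\end{equation}

Next we find linkages which use few vertices of the trees. Let $F$ be the forest obtained from the
trees by deleting their roots. Let $S$ be a non-empty proper subset of the set of all leaves. By
Menger's theorem, $G-X$ contains $\kappa$ disjoint paths, each starting in a hub with a leaf in $S$
and ending in a hub with a leaf not in $S$. Trivial paths are allowed. Fix such a system $\cP(S)$ with
as few edges outside $F$ as possible. Then
\begin{equation}\label{few}
\cP(S)\mbox{ contains at most }4\kappa j^2\mbox{ vertices of }F .
\end{equation}
To see this, let $w$ be a vertex of $F$ on a path $P\in\cP(S)$, such that no proper descendant of $w$
lies on a path of $\cP(S)$. Take a path in $F$ from $w$ down to a leaf. It can replace $Pw$ if this
leaf is in $S$, and it can replace $wP$ otherwise. By minimality, $Pw$ or $wP$ is contained in $F$.
Paths in $F$ have fewer than $2j$ vertices, so there are at most $4\kappa j$ such vertices $w$. Every
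vertex of $F$ on $\cP(S)$ is one of them or an ancestor of one, which gives~(\ref{few}).

For each $t$, let $i_t$ be the largest $i$ such that $\sigma_t^-(i)$ or $\sigma_t^+(i)$ differs from
$\sigma_t^*$, and let $i_t=0$ if there is none. Call $t$ {\em active} if $i_t\ge1$.
By~(\ref{pattern}), the sides of the leaves of $T_t$ depend only on the first $i_t$ coordinates of
$u_t$.

Choose all coordinates of $u_1,\ldots,u_s$ independently and uniformly from $\{1,\ldots,M_0-1\}$. For
active $t$, let $u_t^+$ be obtained from $u_t$ by adding $1$ to coordinate $i_t$. Let $W$ be the set
of vertices on all the paths $Q_t(u_t)$ and $Q_t(u_t^+)$, so $|W|\le2sj$.

Call a random non-empty proper set $S$ of leaves {\em local} if, for some fixed $t$, it is determined
by the first $i_t$ coordinates of $u_t$. These coordinates determine at most $i_t+1\le j+1$ vertices
of $W$. Conditionally on them, each other vertex of $W$ equals any given vertex of $F$ with
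probability at most $1/(M_0-1)$. By~(\ref{few}), the probability that one of these other vertices lies
on $\cP(S)$ is at most $8s\kappa j^3/(M_0-1)<\frac12$. Since $\kappa-(j+1)=\lambda$, we obtain the
following.
\begin{equation}\label{survive}
\parbox{0.85\textwidth}{If $S$ and $S'$ are local, then with positive probability each of $\cP(S)$
and $\cP(S')$ contains at least $\lambda$ paths which avoid $W$.}
\end{equation}

\begin{case}
At most one $t$ is active.
\end{case}
Let $D=(u_1,\ldots,u_s)$, and let $S$ be the set of leaves with side $A$. Then $S$ is local. Every
path of $\cP(S)$ which avoids $W$ has to meet $Z_D$. As $|Z_D|<\lambda$, this
contradicts~(\ref{survive}).

\begin{case}
At least two indices are active.
\end{case}
Let $t$ be active, and consider the effect of replacing $u_t$ by $u_t^+$. The leaves which agree with
$u_t$ in the first $i_t$ coordinates pass from side $\sigma_t^*$ to side $\sigma_t^-(i_t)$. Those which
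agree with $u_t^+$ in these coordinates pass from side $\sigma_t^+(i_t)$ to side $\sigma_t^*$. No other
leaf of any tree changes its side. So either both of these sets change sides, in opposite directions,
or exactly one of them does.

If the first alternative occurs for some $t$, let $D=(u_1,\ldots,u_s)$, and obtain $D'$ by replacing
$u_t$ by $u_t^+$. Otherwise take two active indices. For each of these two indices $t$, put one of
$u_t,u_t^+$ into $D$ and the other into $D'$. Do this so that, on passing from $D$ to $D'$, the change
in the first tree is from $A$ to $B$, and the change in the second is from $B$ to $A$. For all other
indices use $u_t$ in both selections.

Let $S$ be the set of leaves with side $A$ for $D$ and side $B$ for $D'$. Let $S'$ be the set of
leaves with side $B$ for $D$ and side $A$ for $D'$. In both situations $S$ and $S'$ are local. Fix an
outcome as in~(\ref{survive}).

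Let $(A,Z,B)$ and $(A',Z',B')$ be the partitions for $D$ and $D'$, restricted to $G-X-W$. Put
$U=A\cap B'$ and $U'=A'\cap B$. In $G-X-W$ we have
\begin{align*}
N(U)&\subseteq(Z\cap B')\cup(A\cap Z')\cup(Z\cap Z'),\\
N(U')&\subseteq(Z\cap A')\cup(B\cap Z')\cup(Z\cap Z'),
\end{align*}
and therefore $|N(U)|+|N(U')|\le|Z|+|Z'|<2\lambda$.

A hub with a leaf in $S$ is contained in $U\cup W\cup Z\cup Z'$. Its minimum degree exceeds
$|W\cup Z\cup Z'|$, so all its vertices outside $W$ lie in $U\cup N(U)$. A hub with a leaf not in $S$
is disjoint from $U$. Hence every path of $\cP(S)$ which avoids $W$ meets $N(U)$, and so
$|N(U)|\ge\lambda$. In the same way $|N(U')|\ge\lambda$. This contradiction proves
Claim~\ref{select}.

\medskip
Fix $D$ as in Claim~\ref{select}. Obtain $G^+$ from $G$ by adding new vertices $h_1,\ldots,h_s$, where
$h_t$ is joined to all vertices of the hub containing $u_t$. By the claim, no set of fewer than
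$\lambda$ vertices of $G$ separates two new vertices in $G^+-X-Q(D)$. Corollary~\ref{pins} gives a
$\lambda$-edge-connected hypergraph on $\{h_1,\ldots,h_s\}$ whose edges correspond to disjoint
connected sets in $G-X-Q(D)$.

Apply Lemma~\ref{stars} to this hypergraph, and realize the resulting paths inside those connected
sets. Extend each path from an end $h_t$ along $Q_t(u_t)$ to the terminal of half-edge $t$. For each
edge of $H$ we now have a path in $G^+$ between its terminals. These paths have no inner vertices in
$X$, and no two of them share a vertex of $G-X$.

It remains to remove the new vertices from the paths. We treat the hubs one at a time. For a hub $K$,
consider the first and the last vertex in $K$ of each path which meets $K$. These form at most $m$
disjoint pairs, some of which may consist of a single vertex. As $K$ is $m$-linked, we can join the
pairs by disjoint paths in $K$; a single vertex is handled by giving it an unused dummy partner. Use
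these paths in place of the old segments between the first and last vertices. This removes all visits
to new vertices attached to $K$, and it creates no visits to other hubs or other new vertices. When
all hubs have been treated, we have the required subdivision of $H$ in $G$.
\end{proof}

\section{Bipartite $H$, cycles and complete graphs}

We can now derive the theorems of the introduction.

\begin{proof}[Proof of Theorems~\ref{general} and~\ref{bipartite}]
If $k>m+\eta(H)$, then Theorem~\ref{upper} applies with $j=\lceil k-m-\eta(H)\rceil$, and gives
$$\delta(k,H,N)=O\left(N^{1/(k-m-\eta(H))}\right).$$
This is $o(N)$ as soon as $k>m+\eta(H)+1$. Together with Theorem~\ref{linear}, we get the bounds on
$k_1(H)$. The bounds on $k_2(H)$ follow from Corollary~\ref{bounded} and Theorem~\ref{lower}. Under the
assumptions of Theorem~\ref{bipartite} we have $b(H)=m$, so the same four results give all the bounds
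stated there.
\end{proof}

The equality $k_2(H)=2m$ needs no density assumption. It holds for every forest other than a star, and
for every even cycle of length at least six. In particular it gives $k_2(K^2\cup K_{1,3})=8$, for one
of the graphs singled out at the end of~\cite{P}. For odd cycles we lose at most two, by considering a
spanning path.

\begin{corollary}
Let $\ell\ge6$ be even. There are $(2\ell-1)$-connected graphs of arbitrarily large minimum degree
which are not $\ell$-ordered. For odd $\ell\ge5$, the same holds with connectivity $2\ell-3$.
\end{corollary}

By Corollary~\ref{bounded}, every $2\ell$-connected graph of minimum degree at least $10\ell$ is
$\ell$-ordered, so the first statement is sharp. Finally, $b(K_{t,t})=t^2-1$ for $t\ge2$, and
$\eta(H)=O(t^{3/2}\sqrt{\log t})$ for both $H=K^t$ and $H=K_{t,t}$. This gives the following.

\begin{corollary}
As $t\to\infty$,
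$$
\begin{array}{rcccl}
&&k_1(K^t)&=&\frac12t^2+O(t^{3/2}\sqrt{\log t}),\\[2pt]
&&k_1(K_{t,t})&=&t^2+O(t^{3/2}\sqrt{\log t}),\\[2pt]
2t^2-2&\le&k_2(K_{t,t})&\le&2t^2.
\end{array}
$$
Moreover, if $0<\gamma<1$ is fixed and $k=\lfloor(1+\gamma)t^2\rfloor$, then both the lower and the
upper limit of $\log N/\log\delta(k,K_{t,t},N)$ as $N\to\infty$ are $(\gamma+o(1))t^2$.
\end{corollary}

\section{Conclusion and open questions}

For dense bipartite $H$ we have found both thresholds and, asymptotically, the exponent between them.
In particular, $\delta(k,H,N)$ can be unbounded and still grow more slowly than any prescribed
positive power of $N$. Two ranges are not covered by our results.

The first is the threshold $k_2(H)$ for $H$ far from bipartite, which we only know to lie between
$2b(H)$ and $2m$. For $K^t$ these bounds are about $\frac12t^2$ and $t^2$. Is
$k_2(K^t)=(\frac12+o(1))t^2$? The smallest case left undecided here is $C^4$, where
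Theorem~\ref{lower} and~\cite{MWY} give $k_2(C^4)\in\{6,7\}$.

The second is sparse $H$. Here $\eta(H)$ can exceed $m$, and then Theorem~\ref{upper} adds nothing to
Corollary~\ref{bounded}. A term linear in $n$ cannot be avoided, as matchings show, but the rest of
$\eta(H)$ comes only from the random coloring in Lemma~\ref{stars}. Is $k_1(H)=m+O(n)$ for every $H$?

\begin{thebibliography}{99}
\bibitem{BT} B. Bollob\'as and A. Thomason, \emph{Highly linked graphs}, Combinatorica \textbf{16}
(1996), 313--320.
\bibitem{CLP} R. Cen, J. Li and D. Panigrahi, \emph{Hypergraph unreliability in quasi-polynomial
time}, Proc. 56th ACM Symposium on Theory of Computing, 2024.
\bibitem{CK} C. Chekuri and N. Korula, \emph{A graph reduction step preserving element-connectivity
and packing Steiner trees and forests}, SIAM J. Discrete Math. \textbf{28} (2014), 577--597.
\bibitem{CS} J. Cheriyan and M. R. Salavatipour, \emph{Packing element-disjoint Steiner trees}, ACM
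Trans. Algorithms \textbf{3} (2007), Article 47.
\bibitem{Di} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.
\bibitem{FGTW} M. Ferrara, R. Gould, G. Tansey and T. Whalen, \emph{On $H$-linked graphs}, Graphs
Combin. \textbf{22} (2006), 217--224.
\bibitem{GKY} R. J. Gould, A. Kostochka and G. Yu, \emph{On minimum degree implying that a graph is
$H$-linked}, SIAM J. Discrete Math. \textbf{20} (2006), 829--840.
\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley,
1990.
\bibitem{HO} H. R. Hind and O. Oellermann, \emph{Menger-type results for three or more vertices},
Congr. Numer. \textbf{113} (1996), 179--204.
\bibitem{K} D. R. Karger, \emph{Random sampling in cut, flow, and network design problems}, Math.
Oper. Res. \textbf{24} (1999), 383--413.
\bibitem{LWY} Q. Liu, D. B. West and G. Yu, \emph{Implications among linkage properties in graphs},
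J. Graph Theory \textbf{60} (2009), 327--337.
\bibitem{LRY} R. Liu, M. Rolek and G. Yu, \emph{Fat-triangle linkage and kite-linked graphs},
arXiv:1906.09197.
\bibitem{LP} M. V. Lomonosov and V. P. Polesskii, \emph{Lower bound of network reliability}, Problems
Inform. Transmission \textbf{8} (1972), 118--123.
\bibitem{M} W. Mader, \emph{Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend
gro{\ss}er Kantendichte}, Abh. Math. Sem. Univ. Hamburg \textbf{37} (1972), 86--97.
\bibitem{MWY} R. McCarty, Y. Wang and X. Yu, \emph{7-connected graphs are 4-ordered}, J. Combin.
Theory Ser. B \textbf{141} (2020), 115--135.
\bibitem{P} F. Pfender, \emph{Combined degree and connectivity conditions for $H$-linked graphs},
arXiv:1206.1427.
\bibitem{SY} C. Stephens and D. Ye, \emph{Connectivity for kite-linked graphs}, arXiv:1912.02873.
\bibitem{TW} R. Thomas and P. Wollan, \emph{An improved linear edge bound for graph linkages},
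European J. Combin. \textbf{26} (2005), 309--324.
\bibitem{Y} X. Yu, \emph{Disjoint paths in graphs III, characterization}, Ann. Comb. \textbf{7}
(2003), 229--246.
\end{thebibliography}

\end{document}
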